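\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\overline{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Anti-Powers by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fici, Restivo, Silva and Zamboni proved that an infinite word has either powers of all orders or anti-powers of all orders, and that a low density of anti-power prefixes forces high powers of short words. We obtain both results, with better constants, from a one-line identity and a union bound. It follows that in an aperiodic uniformly recurrent word almost every block length gives an anti-power prefix. We also give an independent proof of the first result, which only counts the distances at which long factors repeat. This count lowers the length known to force a power or an anti-power of order $k$ from $O(k^5)$ to $O(k^4\log k)$.
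\end{abstract}

\section{Introduction}

Ramsey theory looks for substructures whose parts are all alike. Anti-Ramsey theory, which goes back to Erd\H{o}s, Simonovits and S\'os \cite{ESS}, looks for substructures whose parts are all different. For words, the first kind is represented by the \emph{$k$-power}, a word made of $k$ equal nonempty blocks. Fici, Restivo, Silva and Zamboni \cite{FRSZ} introduced its counterpart, the \emph{$k$-anti-power}, a word made of $k$ pairwise different blocks of one length. For instance, the prefix $01101\cdot00110\cdot01011$ of the Thue--Morse word is a $3$-anti-power, whereas the prefix $011\cdot010\cdot011$ is not. They showed that the two patterns cannot both be avoided.

\begin{theorem}[{\cite[Theorem 1]{FRSZ}}]\label{thm:main}
An infinite word over any alphabet contains an $l$-power for every $l$ or a $k$-anti-power for every $k$.
\end{theorem}

Their main result is a quantitative form of this statement. Write $\AP(x,k)$ for the set of $m\geq1$ such that $x$ begins with a $k$-anti-power of length $km$, and $\ld$ for lower density.

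\begin{theorem}[{\cite[Theorem 4]{FRSZ}}]\label{thm:density}
Let $x$ be an infinite word with $\ld(\AP(x,k))<\bigl(1+\binom k2\bigr)^{-1}$ for some $k$. Then there is $p\leq(k-1)\binom k2$ such that, for every $l$, the word $x$ has a factor $u^l$ with $|u|=p$. If the alphabet is finite, one word $u$ serves for all $l$.
\end{theorem}

The finiteness assumption in the last sentence is not stated in \cite{FRSZ}. Burcroff \cite[Section 3]{Bur} showed that it cannot be omitted.

The proof in \cite{FRSZ} fixes an exponent $l$ and a threshold depending on it, finds a run of consecutive lengths outside $\AP(x,k)$ beyond that threshold, and selects two lengths at which the same pair of blocks coincide. It then constructs a bordered factor, estimates the factor and its border, and extracts a power by means of a lemma proved by induction. Burcroff's generalization \cite{Bur} takes the same steps and uses the same lemma.

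In Section~\ref{sec:density} we instead bound how often \emph{one} pair of blocks can coincide, and add up the bounds. No exponent, threshold, run or border is needed, and the outcome is a single inequality (Theorem~\ref{thm:ineq}) that is stronger than both theorems above. We retain from \cite{FRSZ} the observation that coincidences at two nearby lengths force a short period, which becomes the identity \eqref{eq:key}. Two earlier arguments also treat one pair at a time. A remark after Corollary~5 of \cite{FRSZ} does so qualitatively, for uniformly recurrent words and pairs that include the first block. Berger and Defant \cite{BD} construct $5$-anti-powers in aperiodic recurrent words by showing that each pair of blocks excludes at most one of eleven candidate lengths.

In Section~\ref{sec:finite} we prove Theorem~\ref{thm:main} again, without comparing two block lengths at all. In a power-free word a long factor can repeat at only a few distances, and every block length that fails must divide one of them. Distances between repeated factors were used for morphic words in \cite{Def,BD,Garg}, where the morphism restricts them arithmetically. Here we need only their number.

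\section{Preliminaries}

Let $\nats=\{1,2,\dots\}$. Positions in a word $x=x_0x_1x_2\cdots$ are numbered from $0$, and the alphabet is arbitrary unless we say otherwise. For $i\geq0$ and $m\in\nats$, the $i$-th \emph{block} of length $m$ is
\[
U_{i,m}=x_{im}x_{im+1}\cdots x_{(i+1)m-1}.
\]
Thus $m\in\AP(x,k)$ exactly when $U_{0,m},\dots,U_{k-1,m}$ are pairwise different.

A word has \emph{period} $p$ if any two of its letters at distance $p$ agree, so a word of length $lp$ with period $p$ is an $l$-power. For an infinite word $x$, let $\pi(x)$ be the least $p$ such that $x$ has arbitrarily long factors of period $p$. If there is no such $p$, we put $\pi(x)=\infty$ and read $1/\infty$ as $0$.

The word $x$ is \emph{$\omega$-power-free} if no nonempty word has all its powers among the factors of $x$. It is \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long factors, and \emph{aperiodic} if no suffix of it has a period.

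The lower and upper densities $\ld(X)$ and $\ud(X)$ of $X\subseteq\nats$ are the lower and upper limits of $|X\cap[1,n]|/n$. Upper density is subadditive, and $\ld(X)=1-\ud(\nats\setminus X)$.

\section{Density of anti-power prefixes}\label{sec:density}

We begin with a single pair of blocks.

\begin{lemma}\label{lem:pair}
Let $x$ be an infinite word and $0\leq i<j$. The set $E_{i,j}=\{m\in\nats\mid U_{i,m}=U_{j,m}\}$ has upper density at most $(j-i)/\pi(x)$.
\end{lemma}

\begin{proof}
Put $d=j-i$, and suppose that $r<r+c$ both belong to $E_{i,j}$. A position $n$ with $i(r+c)\leq n<(i+1)r$ lies in the $i$-th block for both lengths, so
\begin{equation}\label{eq:key}
x_{n+dr}=x_n=x_{n+dr+dc}.
\end{equation}
Hence $x$ has a factor of period $dc$ and length at least $r-ic$. For each fixed $c<\pi(x)/d$, this can happen for only finitely many $r$, by the definition of $\pi(x)$. So the gaps of $E_{i,j}$ are eventually at least $\pi(x)/d$ (they tend to infinity if $\pi(x)=\infty$), and the bound follows.
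\end{proof}

\begin{theorem}\label{thm:ineq}
For every infinite word $x$ and every $k\geq2$,
\[
\ld(\AP(x,k))\geq1-\frac{1}{\pi(x)}\binom{k+1}{3}.
\]
\end{theorem}

\begin{proof}
The complement of $\AP(x,k)$ is the union of the sets $E_{i,j}$ with $0\leq i<j<k$, and the sum of $j-i$ over these pairs is $\binom{k+1}3$.
\end{proof}

It remains to read off the two theorems of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:density} and~\ref{thm:main}]
The hypothesis of Theorem~\ref{thm:density} forces $k\geq2$. Write $C=\binom k2$, so that $\binom{k+1}3=(k+1)C/3$. If $\ld(\AP(x,k))<1/(1+C)$, then Theorem~\ref{thm:ineq} gives
\[
\pi(x)<\tfrac13(k+1)(1+C)\leq(k-1)C+1,
\]
where the two sides of the last inequality differ by $(k-2)(2C-1)/3\geq0$. So we can take $p=\pi(x)$. Over a finite alphabet there are finitely many words of length $p$, so one of them serves for infinitely many $l$, and hence for all $l$. This proves Theorem~\ref{thm:density}. Theorem~\ref{thm:main} follows, because a word with no $k$-anti-power has $\AP(x,k)=\emptyset$.
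\end{proof}

The bound just obtained for $p$ is asymptotic to $k^3/6$, against $k^3/2$ in Theorem~\ref{thm:density}. For $k=2$, Theorem~\ref{thm:ineq} is an equality whenever $x$ is the infinite repetition of a word with distinct letters.

The following variant of Burcroff's example shows why the choice of a single $u$ needs a finite alphabet. Let $x_n$ be the number of powers of $5$ in $[1,n]$. Each letter occurs finitely often, so $x$ is $\omega$-power-free. However, the letter changes at most once along $U_{1,m}U_{2,m}U_{3,m}U_{4,m}$. At least three of these blocks are therefore constant, and two of those are equal. Thus $\AP(x,5)=\emptyset$.

The case $\pi(x)=\infty$ of Theorem~\ref{thm:ineq} strengthens the lower bound $2/(2+k(k-1))$ of \cite[Corollary 5]{FRSZ}. For the Thue--Morse word, the conclusion already follows from the results of Defant \cite{Def}.

\begin{corollary}\label{cor:one}
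Let $x$ be aperiodic and uniformly recurrent, or $\omega$-power-free over a finite alphabet. Then $\AP(y,k)$ has density $1$ for every $k$ and every suffix $y$ of $x$.
\end{corollary}

\begin{proof}
Since $\pi(y)=\pi(x)$, it suffices to show that $\pi(x)=\infty$. Suppose that $\pi(x)=p$ is finite. If $x$ is uniformly recurrent, each prefix of $x$ occurs in a factor of period $p$, so $x$ has period $p$. If the alphabet is finite, then, as above, some word of length $p$ has all its powers in $x$. Either conclusion contradicts the corresponding hypothesis.
\end{proof}

\section{Avoiding both powers and anti-powers}\label{sec:finite}

For $l,k\geq2$, let $N(l,k)$ be the least $N$ such that every word of length $N$ contains an $l$-power or a $k$-anti-power. Theorem~\ref{thm:main} follows from the finiteness of these numbers, which we now prove without using Section~\ref{sec:density}.

\begin{theorem}\label{thm:tiles}
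Let $l,k\geq2$, and let $x$ be a word of length $3kn$ containing no $l$-power. Then at most $9k^3l$ integers $m\in[2n,3n]$ lie outside $\AP(x,k)$. If $2n\geq k$, at most $9k^2l$ of them are prime.
\end{theorem}

\begin{proof}
Two occurrences of a word of length $n$ start more than $n/l$ positions apart, since two occurrences at distance $p\leq n/l$ would span a factor of period $p$ and length $n+p>lp$. So a word of length $n$ occurs at most $3kl$ times in $x$. Cut $x$ into $3k$ \emph{tiles} of length $n$, and let $D$ be the set of distances from a tile to a later occurrence of the same word. Then $|D|\leq9k^2l$.

A block of length $m\in[2n,3n]$ contains a whole tile. If two of the first $k$ blocks are equal, a tile in the earlier one reappears in the later one, so $dm\in D$ for some $1\leq d<k$. This leaves at most $k|D|$ possibilities for $m$. If $m\geq k$ is prime, it is the largest prime factor of $dm$, which leaves at most $|D|$ possibilities.
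\end{proof}

\begin{corollary}\label{cor:N}
For all $l,k\geq2$ we have $N(l,k)\leq27k^4l$. Moreover, $N(l,k)=O(k^3l\log(kl))$, with an absolute implied constant.
\end{corollary}

\begin{proof}
For the first bound, take $n=9k^3l$ and note that $[2n,3n]$ contains $n+1$ integers.

For the second, the prime number theorem shows that $[2n,3n]$ contains at least $n/(2\log n)$ primes for all large $n$. Take $n=\lceil Ak^2l\log(kl)\rceil$ with $A\geq1$. Then $2n\geq k$ and $\log n\leq(3+\log 2A)\log(kl)$. So the number of these primes exceeds $9k^2l$ once $A$ is a large enough absolute constant.
\end{proof}

In particular, $N(k,k)=O(k^4\log k)$. The earlier bounds $k^3\binom k2$ of \cite{FRSZ} and $(k^3-k^2+k)\binom k2$ of \cite{Bur} are both of order $k^5$. The best general bound recorded by Fleischer, Riasat and Shallit \cite{FRS} is linear in $l$ and quartic in $k$. The second bound of Corollary~\ref{cor:N} improves on it whenever $\log l=o(k)$.

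\section{Conclusions and open problems}

The results of \cite{FRSZ} on unavoidability come down to the fact that two given blocks are rarely equal unless the word has long factors with a short period. The counts above leave two quantitative questions.

First, what is the least constant that can replace $\binom{k+1}3$ in Theorem~\ref{thm:ineq}? It is at least $k-1$, as the infinite repetition of $k-1$ distinct letters shows.

Second, what is the order of growth of $N(k,k)$? Burcroff \cite{Bur} proved that $N(k,k)\geq2k^2-2k$ for $k>3$. Theorem~\ref{thm:tiles} uses only anti-powers that are prefixes, so allowing the starting position to vary may narrow the gap.

\begin{thebibliography}{9}

\bibitem{BD}
A.~Berger and C.~Defant, On anti-powers in aperiodic recurrent words, \emph{Adv. in Appl. Math.} 121 (2020), 102104.

\bibitem{Bur}
A.~Burcroff, $(k,\lambda)$-anti-powers and other patterns in words, \emph{Electron. J. Combin.} 25(4) (2018), P4.41.

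\bibitem{Def}
C.~Defant, Anti-power prefixes of the Thue--Morse word, \emph{Electron. J. Combin.} 24(1) (2017), P1.32.

\bibitem{ESS}
P.~Erd\H{o}s, M.~Simonovits and V.~T.~S\'os, Anti-Ramsey theorems, in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 633--643.

\bibitem{FRSZ}
G.~Fici, A.~Restivo, M.~Silva and L.~Q.~Zamboni, Anti-powers in infinite words, \emph{J. Combin. Theory Ser. A} 157 (2018), 109--119; arXiv:1606.02868.

\bibitem{FRS}
L.~Fleischer, S.~Riasat and J.~Shallit, New bounds on antipowers in words, arXiv:1912.08147.

\bibitem{Garg}
S.~Garg, Antipowers in uniform morphic words and the Fibonacci word, \emph{Discrete Math. Theor. Comput. Sci.} 23(3) (2021), \#14.

\end{thebibliography}

\end{document}
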